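\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Minimal eigenvalues of all orders]{On minimal eigenvalues of all
orders for Schr\"{o}dinger operators with a constrained potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the infimum of every eigenvalue of $-d^{2}/dx^{2}+\alpha F(\ka)$
on a circle of length $L$, over functions $\ka$ with average $\ka_{0}$, for all
$\alpha>0$ and all continuous $F$ which are bounded below. For
$F(\ka)=\ka^{2}$ the infimum of $\lambda_{j}$ is
$\min\{\mu_{j}+\alpha\ka_{0}^{2},(j+1)^{2}\pi^{2}/L^{2}\}$, where $\mu_{j}$ is
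the corresponding eigenvalue of the Laplacian. The case $j=0$ is due to Exner,
Harrell and Loss and to Freitas. For $F(\ka)=|\ka|^{p}$ we find the exact range
of $\alpha$ in which the constant minimizes $\lambda_{j}$. For $j\geq1$ the
results also solve the problem for curvatures of closed curves.

The proofs rest on a sharp rearrangement inequality for all Floquet
eigenvalues of Hill's equation. In higher dimensions we answer a question of
Freitas on the local minimality of the constant potential.
\end{abstract}

\maketitle

\section{Introduction}

Bounding the eigenvalues of a Schr\"{o}dinger operator by an integral of its
potential leads to extremal problems, and these take on a geometric meaning
when the potential depends on a curvature. Exner, Harrell and Loss~\cite{ehl}
showed that, among closed plane curves of given length, the circle minimizes
the principal eigenvalue of $-d^{2}/ds^{2}+\alpha\ka^{2}$ if $0<\alpha<1/4$,
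but not if $\alpha>1$.

Starting from this, Freitas~\cite{f} posed the following problem. Let $M$ be a
closed connected Riemannian $n$--manifold, write $\av{\cdot}$ for the average
over $M$, let $\lambda_{0}(V)<\lambda_{1}(V)\leq\ldots$ be the eigenvalues of
$-\Delta+V$, and put $\mu_{j}=\lambda_{j}(0)$. For $\alpha>0$ and
$j=0,1,\ldots$, find
\[
\Lambda_{j}(\alpha)=\inf_{\ka\in K}\lambda_{j}(\alpha F(\ka)),\qquad
K=\{\ka\in C(M;\RM):\av{\ka}=\ka_{0}\}.
\]
He proved that the constant $\ka_{0}$ does not minimize $\lambda_{0}$ when
$\alpha$ exceeds
\[
\alpha^{*}=\frac{\mu_{1}F''(\ka_{0})}{2F'(\ka_{0})^{2}},
\]
and that for $\alpha<\alpha^{*}$ it is a local minimizer along each line in
$K$. He asked whether it is then a true local minimizer. For $n\geq2$ and
$F\geq F(0)=0$ he showed that $\Lambda_{j}(\alpha)=\mu_{j}$ for all $j$, so the
global problem is mainly of interest on the circle. There he obtained
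$\Lambda_{0}(\alpha)=\min\{\alpha\ka_{0}^{2},\mu_{1}/4\}$ for $F(\ka)=\ka^{2}$.

Later work has concentrated on the principal eigenvalue. Dolbeault, Esteban,
Laptev and Loss~\cite{dell} used the inequality of~\cite{ehl} to find sharp
bounds for the ground state of a magnetic ring. For closed curves, the case
$\alpha=1$ became the ovals conjecture of Benguria and Loss~\cite{bl}, a proof
of which was recently given by Suragan~\cite{su}. Extremal problems for higher
eigenvalues have been solved under separated boundary conditions: see
Krein~\cite{kr} and Schwarz~\cite{sc} for strings, and~\cite{wmz,yz} for
potentials of given Lebesgue norm. To our knowledge, the nontrivial higher
values $\Lambda_{2},\Lambda_{4},\ldots$ on the circle have not been found, even
for $F(\ka)=\ka^{2}$.

In this paper we solve the one--dimensional problem for all $j$, all
$\alpha>0$, and all continuous $F$ which are bounded below. The main step is
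Theorem~\ref{rearr}: among all rearrangements of a potential, $\lambda_{j}$ is
minimized exactly by the one with $j+1$ identical symmetric wells, and this is
so for every Floquet multiplier. From this we obtain a finite--dimensional
formula for $\Lambda_{j}(\alpha)$ (Theorem~\ref{general}). For
$F(\ka)=|\ka|^{p}$ we find the critical value of $\alpha$ for each eigenvalue
(Theorem~\ref{power}). In particular, on a circle of length $L$,
\[
\Lambda_{j}(\alpha)=\min\left\{\mu_{j}+\alpha|\ka_{0}|^{p},\
\frac{(j+1)^{2}\pi^{2}}{L^{2}}\right\}\qquad(p\geq2,\ j\geq0).
\]
This gives a sharp lower bound for every band function of Hill's equation
(Corollary~\ref{hill}). It also settles the problem for closed curves when
$j\geq1$: for $l\geq1$, the circle minimizes $\lambda_{2l}(\alpha\ka^{2})$ if
and only if $\alpha\leq l+1/4$ (Corollary~\ref{curves}).

Finally, we answer Freitas's question on local minimality in the affirmative
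for the uniform norm. For $F(\ka)=\ka^{2}$ we find all Lebesgue norms for which
the answer remains the same (Theorem~\ref{local}).

\section{Notation and general rearrangement results}\label{secrearr}

Let $S=\RM/L\ZM$, let $V\in L^{\infty}(S)$ be real, and let
$0\leq\theta\leq\pi$. We denote by
$\lambda_{0}(V,\theta)\leq\lambda_{1}(V,\theta)\leq\ldots$ the eigenvalues of
\[
-\psi''+V\psi=\lambda\psi,\qquad\psi(x+L)=e^{i\theta}\psi(x),
\]
so that $\lambda_{j}(V)=\lambda_{j}(V,0)$. Let $k=k_{j}(\theta)$ be the number
in $[j\pi/L,(j+1)\pi/L]$ with $\cos kL=\cos\theta$. Then
$\lambda_{j}(0,\theta)=k^{2}$, and $k_{j}(0)=\sqrt{\mu_{j}}$.

We use the following standard facts of Floquet theory (see~\cite{ea} and
\cite[\S XIII.16]{rs}). Here $\psi$ is an eigenfunction for
$\lambda_{j}(V,\theta)$, and $W$ is the constant
$\operatorname{Im}(\bar\psi\psi')$.
\begin{itemize}
\item[(a)] The eigenvalues are simple for $0<\theta<\pi$. For
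$\theta\in\{0,\pi\}$ they are at most double, and a real $\psi$ has exactly
$kL/\pi$ zeros in $[0,L)$.
\item[(b)] If $W=0$, then $\psi$ is a multiple of a real function and
$\theta\in\{0,\pi\}$. If $W\neq0$, then $\psi$ has no zeros, and the variation
of its argument over a period is $\int_{0}^{L}|W|\,|\psi|^{-2}dx=kL$.
\item[(c)] $\lambda_{0}(V,\theta)$ is increasing in $\theta$, and
$\lambda_{0}(V,\theta)\leq\lambda_{1}(V,\theta')$ for all $\theta,\theta'$.
\end{itemize}

Let $v:[0,L]\to\RM$ be the nondecreasing rearrangement of $V$. Define $V^{*}$
on $S$ by $V^{*}(x)=v(2|x|)$ for $|x|\leq L/2$, and put $V_{m}(x)=V^{*}(mx)$
for $m=1,2,\ldots$. Each $V_{m}$ is equimeasurable with $V$. Finally, let
$\mathcal{P}$ be the set of positive $r\in H^{1}(S)$ with $\av{r^{2}}=1$, and
put
\begin{equation}\label{defE}
E_{m}(V,k)=\inf_{r\in\mathcal{P}}\left\{m^{2}\av{r'^{2}}
+\frac{k^{2}}{\av{r^{-2}}}+\av{Vr^{2}}\right\}.
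\end{equation}

\begin{theorem}\label{rearr}
For all real $V\in L^{\infty}(S)$, $j\geq0$ and $\theta\in[0,\pi]$,
\[
\lambda_{j}(V,\theta)\geq\lambda_{j}(V_{j+1},\theta)
=E_{j+1}(V^{*},k_{j}(\theta)).
\]
Equality holds if and only if $V$ is almost everywhere equal to a translate of
$V_{j+1}$.
\end{theorem}

\begin{proof}
The identity on the right is part of Lemma~\ref{band} below. We may assume that
$V$ is not constant. Let $\mathcal{C}$ be the set of real $U\in L^{\infty}(S)$
such that
\[
\int_{S}U=\int_{S}V,\qquad\int_{A}U\geq\int_{0}^{|A|}v
\quad\text{for all measurable }A\subset S.
\]
This set is convex, bounded and weak$^{*}$ closed, and it contains every
function equimeasurable with $V$. Since $H^{1}$ embeds compactly in $L^{2}$,
the eigenvalues are weak$^{*}$ continuous on $\mathcal{C}$. Hence
$\lambda_{j}(\cdot,\theta)$ attains its minimum $\lambda$ on $\mathcal{C}$. It
is enough to show that every minimizer $U$ is a translate of $V_{j+1}$.

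\smallskip
\emph{Step 1: the first order condition.} We claim that $U$ has an
eigenfunction $\psi$ with eigenvalue $\lambda$ such that $\rho=|\psi|^{2}$
satisfies
\begin{equation}\label{first}
\int_{S}(\tilde U-U)\rho\geq0\qquad\text{for all }\tilde U\in\mathcal{C}.
\end{equation}
If $\lambda$ is simple, this follows by differentiating along the segment from
$U$ to $\tilde U$. Otherwise we use a familiar separation argument
(compare~\cite{em}). By (a), the eigenspace has a real orthonormal basis
$u_{1},u_{2}$. The right derivative of $\lambda_{j}$ along the segment is an
eigenvalue of the symmetric matrix
$B(\tilde U)=\big(\int_{S}(\tilde U-U)u_{i}u_{l}\big)_{i,l}$. So the convex set
$B(\mathcal{C})$ does not meet the open cone of negative definite matrices.
There is therefore a positive semidefinite matrix $D\neq0$ with
$\operatorname{tr}(DB(\tilde U))\geq0$ on $\mathcal{C}$. After rotating the
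basis, $D=\operatorname{diag}(d_{1},d_{2})$, and
$\psi=\sqrt{d_{1}}\,u_{1}+i\sqrt{d_{2}}\,u_{2}$ satisfies~\eqref{first}.

Note that $\rho\in W^{2,\infty}(S)$. Put $d(t)=|\{\rho>t\}|$ and
$f(t)=v(d(t))$, so that $f$ is nonincreasing. In~\eqref{first}, take for
$\tilde U$ a rearrangement of $V$ ordered oppositely to $\rho$. This gives
\[
\int_{0}^{\infty}\left(\int_{\{\rho>t\}}U-\int_{0}^{d(t)}v\right)dt\leq0.
\]
The integrand is nonnegative and right continuous, so it vanishes for every
$t$. Now apply the inequality defining $\mathcal{C}$ to $\{\rho>t\}$ with an
arbitrary set removed or added. We find
\[
U\leq f(t)\ \text{ a.e. on }\{\rho>t\},\qquad
U\geq f(t)\ \text{ a.e. on }\{\rho\leq t\}.
\]
In terms of the one--sided limits of $f$,
\begin{equation}\label{order}
f(\rho+)\leq U\leq f(\rho-)\quad\text{a.e.}
\end{equation}
Since $f$ has countably many jumps and $\rho'=0$ a.e. on each level set of
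$\rho$, it follows that $U\rho'=f(\rho)\rho'$ a.e.

\smallskip
\emph{Step 2: $U$ is a translate of some $V_{m}$.} Suppose that $\rho$ is
constant. Then so is $(\arg\psi)'=W/\rho$, and hence so is $U$. Thus
$\lambda=k^{2}+\av{V}$, which exceeds $\lambda_{j}(V_{j+1},\theta)$ by
Lemma~\ref{band}. This is impossible, so the range of $\rho$ is an interval
$[a,b]$ with $0\leq a<b$.

From $(|\psi'|^{2})'=(U-\lambda)\rho'$ we get $|\psi'|^{2}=h(\rho)$, where $h$
is a primitive of $f-\lambda$. In particular, $h$ is concave. Since
$\bar\psi\psi'=\rho'/2+iW$, we have
\begin{equation}\label{ode}
\rho'^{2}=4g(\rho),\qquad\rho''=2h(\rho)+2(U-\lambda)\rho,\qquad
\text{where }g(t)=th(t)-W^{2}.
\end{equation}
Thus $g(a)=g(b)=0$. On $(a,b)$ the function $g(t)/t=h(t)-W^{2}/t$ is concave,
nonnegative and not identically zero. It is therefore positive there. Concavity
also gives $g'(b-)<0$, and $g'(a+)>0$ if $a>0$. If $a=0$, then $g'(0+)=h(0)$ is
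the value of $|\psi'|^{2}$ at a zero of $\psi$, which is again positive.

By~\eqref{order} and~\eqref{ode}, we have $\rho''\geq2g'(a+)>0$ a.e. on
$\{\rho=a\}$, and $\rho''\leq2g'(b-)<0$ a.e. on $\{\rho=b\}$. But $\rho''=0$
a.e. on any level set, so both sets have measure zero. On each component of
their complement, $\rho$ passes strictly monotonically between $a$ and $b$
according to $|\rho'|=2\sqrt{g(\rho)}$. All the components thus have the same
length, so there are finitely many of them, separated by single points.

It follows that $\rho$ has period $T=L/m$ for some integer $m\geq1$ and, after
a translation, is even and strictly decreasing on $[0,T/2]$. Its level sets are
finite, so~\eqref{order} gives $U(x)=f(\rho(x))=v(2m|x|)$ for almost all
$|x|\leq T/2$. That is, $U=V_{m}$.

\smallskip
\emph{Step 3: $m\geq j+1$.} Suppose first that $W\neq0$. Then $a>0$,
$h(a)=W^{2}/a$ and $h(b)=W^{2}/b$. As $V_{m}$ is not constant, $h$ is not
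affine on $[a,b]$, and so it lies strictly above its chord. For $a<t<b$ this
means that
\[
h(t)>\frac{W^{2}(a+b-t)}{ab},\qquad\text{or}\qquad
g(t)>\frac{W^{2}(t-a)(b-t)}{ab}.
\]
By (b),
\[
j\pi\leq kL=m\int_{a}^{b}\frac{|W|\,dt}{t\sqrt{g(t)}}
<m\int_{a}^{b}\frac{\sqrt{ab}\,dt}{t\sqrt{(t-a)(b-t)}}=m\pi,
\]
as required.

Suppose now that $W=0$, and take $\psi$ real. We may assume that $j\geq1$. By
(a), $\psi$ has $kL/\pi\geq j$ zeros in a period, so $a=0$ and $m=kL/\pi\geq j$.
Assume that $m=j$. On $[0,T/2]$, $\psi$ is the ground state of
$-d^{2}/dx^{2}+U$ with a Neumann condition at $0$ and a Dirichlet condition at
$T/2$. Let $u\geq0$ and $\lambda'$ be the ground state and its eigenvalue when
these conditions are interchanged. By reflection, $u$ extends to a solution
with $u(x+T)=-u(x)$. It has multiplier $(-1)^{m}=e^{i\theta}$ and $j$ zeros in
$[0,L)$. By (a), $\lambda'$ is either $\lambda_{j-1}(U,\theta)$ or
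$\lambda_{j}(U,\theta)$, so $\lambda'\leq\lambda$.

On the other hand, let $\hat u$ be the decreasing rearrangement of $u$ on
$[0,T/2]$. It vanishes at $T/2$, has the same $L^{2}$ norm as $u$, and satisfies
$\int\hat u'^{2}\leq\int u'^{2}$. Since $u$ vanishes only at $0$, we have
$\int_{y}^{T/2}\hat u^{2}<\int_{y}^{T/2}u^{2}$ for $0<y<T/2$. As $U$ is
nondecreasing and not constant on $(0,T/2)$, this implies
$\int U\hat u^{2}<\int Uu^{2}$. Hence $\lambda<\lambda'$, a contradiction.

\smallskip
\emph{Step 4: conclusion.} As $m\geq j+1$, Lemma~\ref{band} and the minimality
of $U$ give $E_{m}(V^{*},k)=\lambda\leq E_{j+1}(V^{*},k)$. By the same lemma,
this forces $m=j+1$.
\end{proof}

The closest earlier result that we know is Schwarz's theorem~\cite{sc} on the
frequencies of equimeasurable strings with fixed ends. Theorem~\ref{rearr} is
its direct analogue when $kL=(j+1)\pi$, because the extremal eigenfunction then
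has one nodal interval for each well. For the periodic eigenvalue
$\lambda_{2l}$, $l\geq1$, there are instead $2l$ nodal intervals and $2l+1$
wells.

It remains to prove the lemma. It uses the polar form of the magnetic Rayleigh
quotient, as in~\cite{dell}.

\begin{lemma}\label{band}
Let $m\geq j+1$ and $k=k_{j}(\theta)$. Then
$\lambda_{j}(V(m\,\cdot),\theta)=E_{m}(V,k)$, and the infimum in~\eqref{defE}
is attained if $kL<m\pi$. If $V$ is not constant, then
\[
E_{j+1}(V,k)<E_{j+2}(V,k)<\ldots<k^{2}+\av{V}.
\]
\end{lemma}

\begin{proof}
The potential has period $T=L/m$. The problem therefore splits into $m$
problems on a cell of length $T$, whose multipliers are the $m$th roots of
$e^{i\theta}$. Up to conjugation, these roots are $e^{ik_{l}(\theta)T}$ for
$0\leq l<m$, where $0\leq k_{0}T\leq\ldots\leq k_{m-1}T\leq\pi$. By (c),
$\lambda_{j}(V(m\,\cdot),\theta)$ is the lowest eigenvalue under the condition
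$\psi(x+T)=e^{ikT}\psi(x)$.

Smooth functions $\psi=re^{i\phi}$ without zeros are dense in the form domain,
since zeros can be removed by adding a small generic complex multiple of
$e^{ikx}$. For such a function $\av{\phi'}\in k+(2\pi/T)\ZM$, so
$|\av{\phi'}|\geq k$. By the Cauchy--Schwarz inequality,
\[
\av{|\psi'|^{2}}=\av{r'^{2}}+\av{r^{2}\phi'^{2}}
\geq\av{r'^{2}}+k^{2}/\av{r^{-2}},
\]
with equality for $\phi'=kr^{-2}/\av{r^{-2}}$. Rescaling the cell to length $L$
proves the identity. If $kT<\pi$, the lowest eigenfunction has no zeros, and
its modulus gives a minimizer.

If $V$ is not constant, then $e^{ikx}$ is not an eigenfunction, so
$E_{m}(V,k)<k^{2}+\av{V}$. Clearly $E_{m}\leq E_{m+1}$. If they were equal, a
minimizing sequence for $E_{m+1}$ would satisfy $\av{r'^{2}}\to0$. It would then
converge uniformly to $1$, giving $E_{m+1}=k^{2}+\av{V}$, which we have just
excluded.
\end{proof}

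\section{The one--dimensional case}\label{sec1d}

In this section $M=S$, $F$ is continuous and bounded below, and $N=j+1$. Put
\[
J(r,\ka)=N^{2}\av{r'^{2}}+\frac{\mu_{j}}{\av{r^{-2}}}+\alpha\av{F(\ka)r^{2}}.
\]

\begin{corollary}\label{reduce}
We have $\Lambda_{j}(\alpha)=\inf\{J(r,\ka):r\in\mathcal{P},\ \ka\in K\}$.
Moreover, $\Lambda_{j}(\alpha)$ is approached by elements of $K$ with period
$L/N$.
\end{corollary}

\begin{proof}
By Lemma~\ref{band}, $\inf_{r}J(r,\ka)$ is the eigenvalue $\lambda_{j}$
associated with $\ka(N\,\cdot)\in K$. It remains to show that
$\lambda_{j}(\alpha F(\ka))\geq\inf J$ for all $\ka\in K$. By dominated
convergence, $\inf J$ does not change if we allow all bounded measurable $\ka$
with average $\ka_{0}$. If $\ka$ is a step function with this average, then
$(\alpha F(\ka))^{*}=\alpha F(\tilde\ka)$ for a rearrangement $\tilde\ka$ of
$\ka$, and Theorem~\ref{rearr} gives the inequality. The general case follows
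by uniform approximation.
\end{proof}

Once the range of $r$ is fixed, this problem can be solved by convex duality.

\begin{theorem}\label{general}
Let $\Phi(t)=\sup_{\ka\in\RM}\{t\ka-\alpha F(\ka)\}$. For
$(c,\lambda,t,w)\in\RM^{4}$ put
\[
Q(r)=c-\lambda r^{2}-\frac{w^{2}}{r^{2}}-r^{2}\Phi\left(\frac{t}{r^{2}}\right).
\]
Then, for all $j\geq0$ and $\alpha>0$,
\[
\Lambda_{j}(\alpha)=\inf_{0<a<1<b}\ \sup\left\{\lambda-c+t\ka_{0}
+2w\sqrt{\mu_{j}}+\frac{4(j+1)}{L}\int_{a}^{b}\sqrt{Q(r)}\,dr\right\},
\]
where the supremum is over those $(c,\lambda,t,w)$ for which $Q(a)\geq0$ and
$Q(b)\geq0$.
\end{theorem}

\begin{proof}
Write $k=\sqrt{\mu_{j}}$ and $Z=\lambda-c+t\ka_{0}+2wk$. We have
\begin{equation}\label{Qinf}
Q(r)=\inf_{\ka,\eta\in\RM}\left\{c+(\eta^{2}+\alpha F(\ka)-\lambda)r^{2}
-t\ka-2w\eta\right\}.
\end{equation}
Thus $Q$ is upper semicontinuous and concave as a function of $r^{2}$. In
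particular, it is nonnegative on $[a,b]$ if it is so at the endpoints.

Let $\ka\in K$, and let $r\in\mathcal{P}$ be nonconstant with range $[a,b]$, so
that $a<1<b$. Use~\eqref{Qinf} with $\eta=kr^{-2}/\av{r^{-2}}$. Since $r$
crosses its range at least twice, for all admissible parameters we get
\[
J(r,\ka)\geq Z+\av{N^{2}r'^{2}+Q(r)}
\geq Z+\frac{4N}{L}\int_{a}^{b}\sqrt{Q}.
\]
Nonconstant functions are dense in $\mathcal{P}$, so this proves the lower
bound for $\Lambda_{j}(\alpha)$.

For the upper bound, fix $0<a<1<b$. To bounded measurable functions
$\sigma,\ka,\eta$ of $r\in[a,b]$, with $\inf\sigma>0$, associate
\[
X=\int_{a}^{b}(1,r^{2},\ka,\eta)\,\sigma\,dr,\qquad
Y=\int_{a}^{b}\left[\frac{4N^{2}}{L^{2}\sigma}
+(\eta^{2}+\alpha F(\ka))r^{2}\sigma\right]dr.
\]
By Lyapunov's theorem, the range of a finite nonatomic $\RM^{d}$--valued measure
is convex. Using one triple on a subset of $[a,b]$ and another on its
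complement, we see that the set of all pairs $(X,Y)$ is convex. So the infimum
$G(X)$ of $Y$ for given $X$ is a convex function. It is finite on the open set
$\{a^{2}X_{1}<X_{2}<b^{2}X_{1}\}$, which contains $X^{0}=(1,1,\ka_{0},k)$.

If $X=X^{0}$, let $r(x)$ be the even function which increases from $a$ to $b$
on $[0,L/2]$ with $r'=2/(L\sigma(r))$. Then $r\in\mathcal{P}$ and
$\av{\ka\circ r}=\ka_{0}$, and $Y\geq J(r,\ka\circ r)$ by the Cauchy--Schwarz
inequality. Hence $G(X^{0})\geq\Lambda_{j}(\alpha)$.

Let $(-c,\lambda,t,2w)$ be a subgradient of $G$ at $X^{0}$. Every triple then
satisfies
\[
G(X^{0})\leq Z+Y+cX_{1}-\lambda X_{2}-tX_{3}-2wX_{4}.
\]
Minimize the integrand pointwise over $(\ka,\eta)$ in finite sets increasing to
a dense subset of $\RM^{2}$. By monotone convergence,
\[
\Lambda_{j}(\alpha)\leq Z+\int_{a}^{b}
\left[\frac{4N^{2}}{L^{2}\sigma}+\sigma Q\right]dr
\qquad\text{for every }\sigma.
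\]
This forces $Q\geq0$ almost everywhere on $[a,b]$, and hence everywhere on
$[a,b]$ by semicontinuity. To finish, take $\sigma=2N/(L\sqrt{Q+\eps})$ and let
$\eps\to0$.
\end{proof}

For powers we can be much more explicit. Put $\nu_{j}=(j+1)^{2}\pi^{2}/L^{2}$.
Then $\nu_{j}-\mu_{j}$ equals $(2j+1)\pi^{2}/L^{2}$ for even $j$ and vanishes
for odd $j$.

\begin{theorem}\label{power}
Let $F(\ka)=|\ka|^{p}$, $\ka_{0}>0$, $\beta=\alpha\ka_{0}^{p}$ and $j\geq0$.
\begin{itemize}
\item[(i)] For $p\geq1$, the constant $\ka_{0}$ minimizes $\lambda_{j}$ on $K$
if and only if
\[
\beta\leq\beta_{j}:=\min\left\{1,\,2-\frac{2}{p}\right\}(\nu_{j}-\mu_{j}).
\]
It is then the only minimizer, unless $p=2$ and $\beta=\beta_{j}$. In that case
the minimizers are exactly the functions
\begin{equation}\label{family}
\ka(x)=\frac{\ka_{0}\sqrt{1-\eps^{2}}}{1+\eps\cos(2\pi(j+1)(x-x_{0})/L)},
\qquad0\leq\eps<1,\quad x_{0}\in S.
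\end{equation}
\item[(ii)] For $p\geq2$, $\Lambda_{j}(\alpha)=\min\{\mu_{j}+\beta,\nu_{j}\}$.
There is no minimizer if $\beta>\beta_{j}$.
\item[(iii)] For $p=1$, $\Lambda_{j}(\alpha)=\omega^{2}$, where $\omega$ is the
smallest positive root of
\[
\cos\omega T+\frac{\beta T}{2\omega}\sin\omega T=\cos(\sqrt{\mu_{j}}\,T),
\qquad T=\frac{L}{j+1}.
\]
For $0<p<1$, $\Lambda_{j}(\alpha)=\mu_{j}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let first $p>1$. Put $s=\min\{p,2\}$ and $q=2/(s-1)\geq2$, so that
$\beta_{j}=4(\nu_{j}-\mu_{j})/(q+2)$. Let $\ka\in K$, $V=\alpha|\ka|^{p}$ and
$r\in\mathcal{P}$. The inequalities of Jensen and H\"{o}lder give
\begin{equation}\label{holder}
\beta\leq\av{V^{1/s}}^{s}\leq\av{V^{*}r^{2}}\av{r^{-q}}^{2/q}.
\end{equation}
Following an idea from~\cite{dell}, we divide the kinetic energy between two
inequalities, namely Lemma~\ref{sob} below with the exponents $2$ and $q$.
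Since $N^{2}\mu_{1}=4\nu_{j}$, the result is
\begin{equation}\label{split}
N^{2}\av{r'^{2}}+\frac{\mu_{j}}{\av{r^{-2}}}+\av{V^{*}r^{2}}
\geq\mu_{j}+\beta+\frac{q+2}{\mu_{1}}(\beta_{j}-\beta)\av{r'^{2}}.
\end{equation}
By Theorem~\ref{rearr}, the constant is a minimizer if $\beta\leq\beta_{j}$.

Suppose that $0<\beta\leq\beta_{j}$ and that $\ka$ is a nonconstant minimizer.
Then $V$ is not constant and is a translate of $V_{N}$. Also $j$ is even, so
$E_{N}(V^{*},\sqrt{\mu_{j}})$ is attained at some $r$. For this $r$, equality
holds in~\eqref{holder} and~\eqref{split}, and the last term of~\eqref{split}
vanishes. Equality in H\"{o}lder's inequality makes $V^{*}$ proportional to
$r^{-q-2}$, so $r$ is not constant. Hence $\beta=\beta_{j}$, and
Lemma~\ref{sob} gives $q=2$ and, up to translation,
$r^{2}=1+\eps\cos(2\pi x/L)$. Equality in Jensen's inequality now forces $p=2$
and $\ka\geq0$, which yields~\eqref{family}. Conversely, for $p=2$ and
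$\beta=\beta_{j}$, such an $r$ satisfies
$J(r,\ka_{0}r^{-2}/\av{r^{-2}})=\mu_{j}+\beta$. By Lemma~\ref{band}, the
functions~\eqref{family} are therefore minimizers.

If $1<p<2$ and $\beta>\beta_{j}$, take $r\in\mathcal{P}$ proportional to
$1+\eps\cos(2\pi x/L)$ and $\ka=\ka_{0}r^{-q}/\av{r^{-q}}$. Then
\[
\alpha\av{\ka^{p}r^{2}}=\beta\av{r^{-q}}^{-2/q}
=\beta\left(1-\tfrac{q+2}{2}\eps^{2}\right)+o(\eps^{2}),
\]
and
$J(r,\ka)=\mu_{j}+\beta-\frac{q+2}{2}(\beta-\beta_{j})\eps^{2}+o(\eps^{2})$. So
the constant is not a minimizer.

Let $p\geq2$ and $\beta>\beta_{j}$. For fixed $\ka\in K$, the eigenvalue
$\lambda_{j}(\alpha|\ka|^{p})$ is strictly increasing in $\alpha\geq0$, because
an eigenfunction cannot vanish on an interval. It therefore exceeds
$\mu_{j}+\beta_{j}=\nu_{j}$. On the other hand, if $\ka$ is supported in an
interval of length $\delta$, the Dirichlet eigenfunctions of the complement
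give $\lambda_{j}\leq N^{2}\pi^{2}/(L-\delta)^{2}$. This proves (ii), and (i)
for $p>1$.

For $p=1$, the infimum of $\alpha\av{|\ka|r^{2}}$ over $K$ is $\beta\min r^{2}$.
By translation invariance, we may replace this by $\beta r(0)^{2}$ when
minimizing over $r$. As in Lemma~\ref{band}, $\Lambda_{j}(\alpha)$ is then the
lowest eigenvalue for the Kronig--Penney potential
$\beta T\sum_{l\in\ZM}\delta(x-lT)$ with multiplier $e^{i\sqrt{\mu_{j}}T}$ over
one cell. The equation in (iii) is the dispersion relation of this potential.
The eigenvalue is less than $\mu_{j}+\beta$, since $e^{i\sqrt{\mu_{j}}x}$ is
not an eigenfunction, and this completes (i). For $p<1$, take $r=1$ and let
$\ka\geq0$ concentrate at a point, so that $\av{\ka^{p}}\to0$.
\end{proof}

\begin{remark}
For these functions $F$ we have $\alpha^{*}\ka_{0}^{p}=(2-2/p)\nu_{0}$. So the
critical coupling for the principal eigenvalue equals the bound $\alpha^{*}$
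of~\cite{f} when $1\leq p\leq2$, and is strictly smaller when $p>2$.
\end{remark}

For $q=2$ the next inequality is that of Exner, Harrell and Loss~\cite{ehl};
see also~\cite{dell}. We include a proof because we need all $q\geq2$, as well
as the cases of equality.

\begin{lemma}\label{sob}
If $q\geq2$ and $r\in H^{1}(S)$ is positive, then
\[
\av{r^{2}}-\av{r^{-q}}^{-2/q}\leq\frac{q+2}{\mu_{1}}\av{r'^{2}}.
\]
A nonconstant $r$ gives equality if and only if $q=2$ and $r^{2}$ is a multiple
of $1+\eps\cos(2\pi(x-x_{0})/L)$, with $0<\eps<1$.
\end{lemma}

\begin{proof}
The function $P(r)=r^{2}+\frac{2}{q}r^{-q}-\frac{q+2}{q}$ is strictly convex on
$(0,\infty)$, has minimum $P(1)=0$, and tends to infinity at both ends. For
$z>0$, let $a(z)<1<b(z)$ be the solutions of $P=z$, and put $D=1+qz/(q+2)$. At
$r=a$ and $r=b$ we have
\[
qr^{2}+2r^{-q}=(q+2)D,\qquad rP'(r)=(q+2)(r^{2}-D).
\]
Multiplying the first relation by $r^{q}$ and subtracting its two instances,
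we find
\[
b^{2}>D=\int_{a^{2}}^{b^{2}}t^{q/2}dt\Big/\int_{a^{2}}^{b^{2}}t^{q/2-1}dt
\geq\frac{a^{2}+b^{2}}{2}.
\]
The second relation then gives
\[
(q+2)\frac{d}{dz}(b-a)=\frac{b}{b^{2}-D}+\frac{a}{D-a^{2}}\geq\frac{2}{b-a},
\]
because the middle expression increases with $D$ on
$[(a^{2}+b^{2})/2,b^{2})$. Hence $b-a\geq2\sqrt{z/(q+2)}$, and
\[
\int_{a(z)}^{b(z)}\sqrt{z-P(r)}\,dr
=\int_{0}^{z}\frac{b(y)-a(y)}{2\sqrt{z-y}}\,dy\geq\frac{\pi z}{2\sqrt{q+2}}.
\]
All these inequalities are strict if $q>2$.

Let $r$ be nonconstant. The ratio $b/a$ takes every value in $(1,\infty)$. By
homogeneity, we may therefore assume that the range of $r$ is $[a(z),b(z)]$ for
some $z$. With $\gamma=(q+2)/\mu_{1}=(q+2)L^{2}/(4\pi^{2})$, we have
\[
\gamma\av{r'^{2}}+\av{z-P(r)}\geq2\sqrt{\gamma}\,\av{|r'|\sqrt{z-P(r)}}
\geq\frac{4\sqrt{\gamma}}{L}\int_{a}^{b}\sqrt{z-P}\geq z.
\]
Thus $\gamma\av{r'^{2}}\geq\av{P(r)}\geq\av{r^{2}}-\av{r^{-q}}^{-2/q}$, where
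the last step uses $y^{-2/q}\geq1-\frac{2}{q}(y-1)$.

Equality requires $q=2$ and $\gamma r'^{2}=z-P(r)$ a.e. For $\rho=r^{2}$ this
reads $\rho'^{2}=\mu_{1}(\rho-a^{2})(b^{2}-\rho)$. Each passage between $a^{2}$
and $b^{2}$ then needs an interval of length at least $L/2$. So there are
exactly two passages, without pauses, and $\rho$ has the stated form.
Conversely, for $r^{2}=1+\eps\cos(2\pi x/L)$ and $q=2$, both sides equal
$1-\sqrt{1-\eps^{2}}$.
\end{proof}

The bound obtained in~\cite{f} for the bottom of the spectrum of Hill's
equation now extends to every band function.

\begin{corollary}\label{hill}
Let $V\in L^{\infty}(S)$ have essential infimum $V_{\min}$, and put
$I=\av{(V-V_{\min})^{1/2}}$. Then, for all $j$ and $\theta$,
\[
\lambda_{j}(V,\theta)\geq V_{\min}+\min\left\{k_{j}(\theta)^{2}+I^{2},\
\frac{(j+1)^{2}\pi^{2}}{L^{2}}\right\}.
\]
The bound is best possible for all values of $j$, $\theta$, $V_{\min}$ and $I$.
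\end{corollary}

\begin{proof}
We may take $V_{\min}=0$. Repeat~\eqref{holder} and~\eqref{split} with $s=q=2$,
with $k^{2}$ in place of $\mu_{j}$, and with
$\beta=\min\{I^{2},\nu_{j}-k^{2}\}$. Then apply Theorem~\ref{rearr}. The first
value in the minimum is approached by potentials which vanish on a short
interval and are constant elsewhere. Potentials supported in a short interval
show that the second cannot be increased.
\end{proof}

We now return to the geometric problem of~\cite{ehl}. Fix $d\geq2$, and let
$\Gamma_{j}(\alpha)$ be the infimum of $\lambda_{j}(\alpha F(\ka))$ over the
curvatures $\ka$ of closed $C^{2}$ curves of length $L$ in $\RM^{d}$,
parametrized by arc length.

\begin{corollary}\label{curves}
Let $F$ be even and nondecreasing on $[0,\infty)$, and let $\ka_{0}=2\pi/L$.
Then $\Gamma_{j}(\alpha)=\Lambda_{j}(\alpha)$ for all $j\geq1$. In particular,
for $F(\ka)=\ka^{2}$, $L=2\pi$ and $l\geq1$,
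\[
\Gamma_{2l-1}(\alpha)=l^{2},\qquad
\Gamma_{2l}(\alpha)=l^{2}+\min\{\alpha,\,l+\tfrac14\},
\]
and the circle minimizes $\lambda_{2l}$ if and only if $\alpha\leq l+1/4$.
\end{corollary}

\begin{proof}
By Fenchel's theorem, a closed curve has $\av{|\ka|}\geq2\pi/L$. So
$\hat\ka=\ka_{0}|\ka|/\av{|\ka|}$ belongs to $K$ and satisfies
$F(\hat\ka)\leq F(\ka)$. Hence $\Gamma_{j}\geq\Lambda_{j}$.

By Corollary~\ref{reduce} and the same substitution, $\Lambda_{j}$ is
approached by nonnegative $\ka\in K$ with period $L/N$. The plane curve with
such a curvature has unit tangent $\exp(i\int_{0}^{x}\ka)$. A shift by $L/N$
multiplies this tangent by $e^{2\pi i/N}$, which differs from $1$ when
$j\geq1$. The tangent therefore has integral zero, and the curve is closed.
\end{proof}

\begin{remark}
Closedness thus affects only the principal eigenvalue. For $L=2\pi$, Suragan's
theorem~\cite{su} states that $\lambda_{0}(\ka^{2})\geq1$ on every closed
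curve. It gives the remaining value $\Gamma_{0}(\alpha)=\min\{\alpha,1\}$ for
$F(\ka)=\ka^{2}$. At $\alpha=l+1/4$, the curves with
curvature~\eqref{family} are analogues for $\lambda_{2l}$ of the ovals
of~\cite{bl}. They join the circle to the regular polygon with $2l+1$ sides.
\end{remark}

\section{Higher dimensions}

For $n\geq2$, $F(\ka)=\ka^{2}$ and $\ka_{0}\neq0$, it was shown in~\cite{f}
that the constant is never a global minimizer, by concentrating $\ka$ on a ball
of small capacity. Whether it is a local minimizer depends on whether the norm
detects this concentration.

\begin{theorem}\label{local}
Let $F$ be of class $C^{2}$ near $\ka_{0}$, with $F'(\ka_{0})\neq0$, and let
$0<\alpha<\alpha^{*}$.
\begin{itemize}
\item[(i)] The constant $\ka_{0}$ is a strict local minimizer of
$\lambda_{0}(\alpha F(\ka))$ on $K$ for the uniform norm.
\item[(ii)] Let $F(\ka)=\ka^{2}$, $n\geq2$ and $1\leq s<\infty$. If $s\geq n/2$
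and $s>1$, the constant is a strict local minimizer for the $L^{s}$ norm. For
all other $s$ it is not a local minimizer.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\ka=\ka_{0}+\xi$ and $V=\alpha(F(\ka)-F(\ka_{0}))$. Normalize the
positive ground state as $u=1+v$ with $\av{v}=0$. Then
$\lambda_{0}(\alpha F(\ka))-\alpha F(\ka_{0})$ has the same sign as
\[
R=\av{|\nabla v|^{2}}+\av{Vu^{2}}.
\]
If $\|V\|_{\infty}<\mu_{1}$, Poincar\'{e}'s inequality gives
\[
R\geq(\mu_{1}-\|V\|_{\infty})\av{v^{2}}+2\av{Vv}+\av{V}
\geq\av{V}-\frac{\av{V^{2}}}{\mu_{1}-\|V\|_{\infty}}.
\]
Since $\av{\xi}=0$, Taylor's formula shows that the right--hand side equals
\[
\left(\frac{\alpha F''(\ka_{0})}{2}-\frac{\alpha^{2}F'(\ka_{0})^{2}}{\mu_{1}}
+o(1)\right)\av{\xi^{2}}\qquad\text{as }\|\xi\|_{\infty}\to0.
\]
This proves (i).

Now let $F(\ka)=\ka^{2}$, so that $4\alpha\ka_{0}^{2}<\mu_{1}$. From
$\av{\xi u^{2}}=\av{\xi(2uv-v^{2})}$ we obtain
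\[
R=\av{|\nabla v|^{2}}-4\alpha\ka_{0}^{2}\av{v^{2}}
-2\alpha\ka_{0}\av{\xi v^{2}}+\alpha\av{(\xi u+2\ka_{0}v)^{2}}.
\]
If $s\geq n/2$ and $s>1$, the inequalities of H\"{o}lder and Sobolev give
$|\av{\xi v^{2}}|\leq C\|\xi\|_{s}\av{|\nabla v|^{2}}$. For small
$\|\xi\|_{s}$ it follows that
$R\geq c\av{|\nabla v|^{2}}+\alpha\av{(\xi u+2\ka_{0}v)^{2}}$ with $c>0$. This
is positive unless $v=0$ and $\xi=0$.

For the other values of $s$, let $B_{\delta}$ be a geodesic ball of small
radius $\delta$. Put $e_{\delta}=\delta^{n-2}$ if $n\geq3$, and
$e_{\delta}=1/|\log\delta|$ if $n=2$. Let $u_{\delta}$ be the usual radial
cut--off which vanishes on $B_{\delta}$. It rises to $1$ linearly on
$B_{2\delta}\setminus B_{\delta}$ if $n\geq3$, and logarithmically on
$B_{\sqrt{\delta}}\setminus B_{\delta}$ if $n=2$. Then
$\av{|\nabla u_{\delta}|^{2}}\leq Ce_{\delta}\av{u_{\delta}^{2}}$.

Take a continuous $\chi_{\delta}\geq0$ supported in $B_{\delta}$, with
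$\av{\chi_{\delta}}=1$ and $\chi_{\delta}=O(\delta^{-n})$. Set
$\ka=\ka_{0}(1-t+t\chi_{\delta})\in K$, where
$t=2Ce_{\delta}/(\alpha\ka_{0}^{2})$. For small $\delta$,
\[
\lambda_{0}(\alpha\ka^{2})\leq Ce_{\delta}+\alpha\ka_{0}^{2}(1-t)^{2}
<\alpha\ka_{0}^{2}.
\]
Finally, $\|\ka-\ka_{0}\|_{s}=O(e_{\delta}\delta^{n/s-n})$. This tends to zero
if $s<n/2$, and also if $n=2$ and $s=1$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{rearr} does not depend on the form of the constraint. It reduces
the minimization of any Floquet eigenvalue, over any class of bounded
potentials invariant under rearrangement, to a ground state problem. Balls for
the Lebesgue norms and classes defined by several integral constraints are
examples.

For $F(\ka)=|\ka|^{p}$ with $1<p<2$, even $j$ and $\beta>\beta_{j}$, the value
of $\Lambda_{j}(\alpha)$ is given by Theorem~\ref{general}, but we do not have
an elementary expression for it. We have also not treated the principal
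eigenvalue on closed curves for $p\neq2$, where the argument of
Corollary~\ref{curves} gives only the lower bound
$\Gamma_{0}\geq\Lambda_{0}$.

\end{document}
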